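\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks \numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Short Proof of the Avila--Damanik Density Theorem]{A Short Proof of the Avila--Damanik Density Theorem for Ergodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avila and Damanik proved that, over any homeomorphism of a compact metric space with a non-atomic ergodic measure, every continuous sampling function can be approximated by ones whose Schr\"odinger operators have finitely many spectral gaps, a smooth integrated density of states, and a smooth positive Lyapunov exponent. We give a short proof that needs no Kotani theory. Positivity comes from a first variation and a rank-one perturbation. Smoothness comes from a mollifier that factors exactly into uniform distributions.
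\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

A quantum particle on a one-dimensional lattice is governed by the Schr\"odinger operator
$$
[H_V \psi](n) = \psi(n+1) + \psi(n-1) + V(n) \psi(n)
$$
in $\ell^2(\Z)$, where the bounded potential $V : \Z \to \R$ represents the medium. Crystals, quasicrystals, and disordered alloys are all modeled by reading off $V$ along the orbits of a dynamical system. Accounts of the resulting theory can be found in \cite{D17, DF22}.

One part of this theory asks what holds regardless of the dynamics. Kotani theory \cite{K84, K89, S83} belongs to it, as does the generic absence of absolutely continuous spectrum \cite{AD05}. Building on both, Avila and Damanik \cite{AD} discovered that several features of the Anderson model occur for a dense set of sampling functions. The purpose of this note is to prove their theorem with textbook tools.

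Throughout, $T$ is a homeomorphism of a compact metric space $\Omega$, and $\mu$ is a non-atomic $T$-ergodic Borel probability measure. For $v \in C(\Omega,\R)$ and $\omega \in \Omega$, let $H_{v,\omega}$ be the operator with potential $n \mapsto v(T^n \omega)$. We write $\eta_V$ and $\eta_{v,\omega}$ for the spectral measures of $H_V$ and $H_{v,\omega}$ at the vector $\delta_0$. The \emph{density of states measure} and the \emph{integrated density of states} are
$$
\nu_v = \int \eta_{v,\omega} \, d\mu(\omega), \qquad N_v(E) = \nu_v((-\infty,E]).
$$
For a matrix-valued map $A$ on $\Omega$, put $A^n(\omega) = A(T^{n-1}\omega) \cdots A(\omega)$. The \emph{Lyapunov exponent} is the non-negative function
$$
L_v(E) = \lim_{n \to \infty} \frac1n \int \log \|A_E^n\| \, d\mu, \qquad A_E = \begin{pmatrix} E - v & -1 \\ 1 & 0 \end{pmatrix}.
$$

We need two standard facts about these objects; see \cite{DF22}. First, for $\mu$-almost every $\omega$, the spectrum of $H_{v,\omega}$ equals
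\begin{equation}\label{e.support}
\Sigma_v := \supp \nu_v.
\end{equation}
In particular, the Hausdorff distance between $\Sigma_v$ and $\Sigma_w$ is at most $\|v-w\|_\infty$. Second, the Thouless formula holds at every real energy:
\begin{equation}\label{e.thouless}
L_v = \ell * \nu_v, \qquad \text{where } \ell(x) = \log|x|.
\end{equation}

\subsection{The Main Spectral Results}

Here is the statement to be proved, \cite[Theorem~1.1]{AD}.

\begin{theorem}[Avila--Damanik]\label{t.main}
The functions $v$ with the following three properties are dense in $C(\Omega,\R)$:
\begin{itemize}
\item[{\rm (a)}] $\Sigma_v$ is the union of finitely many compact intervals of positive length;
\item[{\rm (b)}] $N_v \in C^\infty(\R)$;
\item[{\rm (c)}] $L_v \in C^\infty(\R)$ and $\min_{\R} L_v > 0$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) The only earlier proof we know is that of \cite{AD}, and we keep its basic idea. A small perturbation that is nearly constant along long pieces of orbit approximately convolves $\nu_v$ with its distribution, and this can be iterated. Our argument for (a) is also from \cite{AD}. The simplifications are described in (ii)--(iv).
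\\[2mm]
(ii) The proof in \cite{AD} starts from a sampling function whose Lyapunov exponent is positive almost everywhere. This is supplied by the main theorem of \cite{AD05}, which rests on a semicontinuity theorem for the measure of $\{L_v = 0\}$ and on Kotani's theorem on potentials with finitely many values \cite{K89}. We use none of these. It is enough that $L_v$ does not vanish almost everywhere on any \emph{interval}, and Lemma~\ref{l.positive} obtains this directly by differentiating with respect to $v$.
\\[2mm]
(iii) In \cite{AD}, each step of the induction selects a new smoothing scale by means of a diagonal approximation lemma, and carries along a lower bound for the Lyapunov exponent. Here the exact identity \eqref{e.factor} replaces that lemma, all scales are fixed in advance, and positivity is checked once, at the end.
\\[2mm]
(iv) In \cite{AD}, the perturbation is built by packing a Rokhlin tower with many compact columns and distributing values among them. Here it is a linear function of the height in the tower, and ergodicity does the rest.
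\\[2mm]
(v) The ingredients have classical sources. Infinite convolutions like our mollifier go back to Jessen and Wintner \cite{JW35}; see also \cite[Section~1.3]{H83}. Formula \eqref{e.variation} is a version of the variational formula of Johnson and Moser \cite{JM82}. That vanishing of the Lyapunov exponent makes the diagonal Green function purely imaginary is Kotani's insight \cite{K84, S83}. Playing the resulting rigidity against a modification of the potential is also a known strategy; compare \cite{DK05}. Our observation is that this becomes elementary when the exponent vanishes for an open set of sampling functions.
\end{remark}

\subsection{The Question of Walters}

Over a uniquely ergodic system, Birkhoff averages of continuous functions converge uniformly. Walters \cite{W86} asked whether, when the invariant measure is non-atomic, the analogous statement always fails for some continuous $\GL(2,\R)$ cocycle. Avila and Damanik deduced from Theorem~\ref{t.main} that it does. We include their deduction, since this answer now becomes independent of Kotani theory as well.

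\begin{theorem}[Avila--Damanik]\label{t.walters}
For some continuous $A : \Omega \to \SL(2,\R)$, the functions $\frac1n \log \|A^n(\cdot)\|$ do not converge uniformly to a constant.
\end{theorem}

\section{Proofs}

\begin{definition}
For $a > 0$, let $u_a$ be the uniform probability measure on $[-a,a]$. Let $s_a$ be the distribution of $a \sum_{j \ge 1} 2^{-j} X_j$, where the $X_j$ are independent with distribution $u_1$.
\end{definition}

\begin{remark}
The measure $s_a$ is supported in $[-a,a]$. Its Fourier transform $\prod_{j \ge 1} \frac{\sin (2^{-j} a t)}{2^{-j} a t}$ is $O(|t|^{-m})$ for every $m$, as one sees by keeping the first $m$ factors. Hence $s_a$ has a $C^\infty$ density, with which we identify it. Splitting off the term $j = 1$ gives
\begin{equation}\label{e.factor}
s_{2a} = u_a * s_a.
\end{equation}
\end{remark}

\begin{remark}\label{r.rokhlin}
Since $\mu$ is ergodic and non-atomic, the Rokhlin lemma \cite{P89} provides for every $k$ a Borel set $B$ such that $B, TB, \dots, T^{k-1}B$ are disjoint and have total measure greater than $1 - 1/k$. No point of this tower has period less than $k$. Thus the periodic points form a null set, and $\supp \mu$ contains a non-periodic point.
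\end{remark}

Convergence of measures will mean weak convergence. For probability measures supported in a common compact set, it is equivalent to convergence of all moments.

\begin{lemma}\label{l.basic}
{\rm (a)} If $V_k \to V$ pointwise and $\sup_k \|V_k\|_\infty < \infty$, then $\eta_{V_k} \to \eta_V$. In particular, $\eta_{v,\omega}$ is continuous in $(v,\omega)$ and $\nu_v$ is continuous in $v$.

{\rm (b)} For $v, w \in C(\Omega,\R)$ and $g \in C^1(\R)$,
\begin{equation}\label{e.variation}
\frac{d}{dt} \int g \, d\nu_{v+tw} = \int w(\omega) \left( \int g' \, d\eta_{v+tw,\omega} \right) d\mu(\omega).
\end{equation}
\end{lemma}

\begin{proof}
(a) The $m$-th moment $\langle \delta_0, H_V^m \delta_0 \rangle$ of $\eta_V$ is a polynomial in $V(-m), \dots, V(m)$.

(b) Write $H_\omega = H_{v+tw,\omega}$. For $g(x) = x^m$, the left side equals
$$
\sum_{j=0}^{m-1} \sum_{|n| \le m} \int H_\omega^j(0,n) \, w(T^n \omega) \, H_\omega^{m-1-j}(n,0) \, d\mu(\omega).
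$$
Substituting $T^{-n}\omega$ for $\omega$ turns the integrand into $w(\omega) H_\omega^{m-1-j}(0,-n) H_\omega^j(-n,0)$. The sum is therefore $m \int w(\omega) H_\omega^{m-1}(0,0) \, d\mu(\omega)$, as claimed. For general $g$, take polynomials converging to $g$ in $C^1$ on compact sets. The corresponding integrals in \eqref{e.variation} converge locally uniformly in $t$, so the identity passes to the limit.
\end{proof}

\begin{lemma}\label{l.positive}
For a dense set of $v \in C(\Omega,\R)$, there is no non-empty open interval on which $L_v$ vanishes almost everywhere.
\end{lemma}

\begin{proof}
Fix a non-empty open interval $I$ with rational endpoints, and let $Z$ be the set of $v$ with $L_v = 0$ almost everywhere on $I$. By the Baire category theorem, it suffices to show that $Z$ is closed and has empty interior.

For $\phi \in C_c^\infty(I)$, the function $\ell * \phi$ is smooth, and $\int \phi L_v \, dE = \int \ell * \phi \, d\nu_v$ by \eqref{e.thouless}. Thus $v \in Z$ if and only if $\int \ell * \phi \, d\nu_v = 0$ for all such $\phi$. By Lemma~\ref{l.basic}(a), $Z$ is closed.

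Suppose that $v$ is an interior point of $Z$. For $g = \ell * \phi$, the derivative \eqref{e.variation} at $t = 0$ vanishes for every $w$. Since $\int g' \, d\eta_{v,\omega}$ is continuous in $\omega$, it follows that
\begin{equation}\label{e.critical}
\int \ell * \phi' \, d\eta_{v,\omega} = 0 \quad \text{for all } \omega \in \supp \mu \text{ and } \phi \in C_c^\infty(I).
\end{equation}

Fix a non-periodic $\omega \in \supp \mu$, and let $V(n) = v(T^n \omega)$ and $b_k = \max \{ 0, 1 - k \dist(\cdot,\omega) \}$. Fix $\lambda > 0$ so small that all the functions $v + \lambda b_k$ are interior points of $Z$, so that they too satisfy \eqref{e.critical}. Their potentials at $\omega$ converge pointwise to $V + \lambda \delta_0$, because $T^n \omega \ne \omega$ for $n \ne 0$. By Lemma~\ref{l.basic}(a), both measures $\eta_t := \eta_{V + t\delta_0}$, $t \in \{0,\lambda\}$, therefore satisfy
$$
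\int \phi' \cdot (\ell * \eta_t) \, dE = \int \ell * \phi' \, d\eta_t = 0 \quad \text{for all } \phi \in C_c^\infty(I).
$$
In other words, $\ell * \eta_t$ equals a constant $c_t$ almost everywhere on $I$.

For $z = E + iy$ in the upper half-plane $\C_+$, put
$$
U_t(z) = \int \log|z-x| \, d\eta_t(x), \qquad G_t(z) = \int \frac{d\eta_t(x)}{x-z} = -\partial_E U_t + i \, \partial_y U_t.
$$
For real $x$, the function $\log|z-x|$ is the Poisson integral of its boundary values. Hence $U_t$ is the Poisson integral of $\ell * \eta_t$, and it tends to $c_t$ at every point of $I$. By Schwarz reflection, $U_t$ continues harmonically across $I$, with $\partial_E U_t = 0$ on $I$. So $G_t$ continues holomorphically across $I$ and is purely imaginary there.

Now the resolvent identity for the rank-one perturbation $\lambda \delta_0$ reads
$$
G_0 - G_\lambda = \lambda \, G_0 \, G_\lambda.
$$
On $I$, the left side is imaginary and the right side is real. Thus $G_0 G_\lambda$ vanishes on $I$, and hence identically. This is impossible, as both factors have positive imaginary part in $\C_+$.
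\end{proof}

\begin{lemma}\label{l.ramp}
For $v \in C(\Omega,\R)$ and $a > 0$, there are $w_k \in C(\Omega,\R)$ with $\|w_k\|_\infty \le a$ and $\nu_{v+w_k} \to \nu_v * u_a$.
\end{lemma}

\begin{proof}
Take a tower of height $k$ as in Remark~\ref{r.rokhlin}, and consider the function equal to $a(2i/k - 1)$ on $T^i B$, $0 \le i < k$, and to $0$ elsewhere. Let $w_k : \Omega \to [-a,a]$ be a continuous function within $1/k$ of it in $L^1(\mu)$. Then
\begin{equation}\label{e.ramp}
\|w_k \circ T - w_k\|_{L^1} \to 0 \quad \text{and} \quad \int w_k^j \, d\mu \to M_j := \int x^j \, du_a \quad (j \ge 0).
\end{equation}
Consequently, every weak limit point in $L^2(\mu)$ of the uniformly bounded sequence $(w_k^j)_k$ is $T$-invariant and has mean $M_j$. By ergodicity, $w_k^j$ converges weakly to the constant $M_j$.

The polynomial in the proof of Lemma~\ref{l.basic}(a) is Lipschitz on bounded sets. So by \eqref{e.ramp}, replacing $w_k(T^n\omega)$ by $w_k(\omega)$ for all $|n| \le m$ changes the $m$-th moment of $\nu_{v+w_k}$ by $o(1)$. This gives
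\begin{align*}
\int x^m \, d\nu_{v+w_k} & = \iint (x + w_k(\omega))^m \, d\eta_{v,\omega}(x) \, d\mu(\omega) + o(1) \\
& \to \sum_{j=0}^m \binom{m}{j} M_j \int x^{m-j} \, d\nu_v = \int x^m \, d(\nu_v * u_a). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $v_0$ belong to the dense set of Lemma~\ref{l.positive} and let $\varepsilon > 0$. It suffices to find $v$ with $\|v - v_0\|_\infty \le \varepsilon$ that satisfies (a)--(c). Put $a_n = 2^{-n}\varepsilon$. Let $\kappa > 0$ be a constant, depending only on $v_0$ and $\varepsilon$, which is specified in \eqref{e.kappa}. We choose $v_1, v_2, \ldots \in C(\Omega,\R)$ so that, with
$$
f_n = \nu_{v_n} * s_{a_n}, \qquad F_n = \Sigma_{v_n} + [-a_{n+1}, a_{n+1}],
$$
we have for all $n \ge 1$
\begin{equation}\label{e.step}
\|v_n - v_{n-1}\|_\infty \le a_n, \qquad \|f_n - f_{n-1}\|_{C^n} \le 2^{-n}\kappa, \qquad F_{n-1} \subset F_n.
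\end{equation}

Given $v_{n-1}$, Lemma~\ref{l.ramp} provides $v_n$ that obeys the first condition and has $\nu_{v_n}$ as close as we wish to $\rho := \nu_{v_{n-1}} * u_{a_n}$. The other two conditions hold once it is close enough. Indeed, \eqref{e.factor} gives
$$
f_n - f_{n-1} = (\nu_{v_n} - \rho) * s_{a_n}.
$$
As $\nu_{v_n}$ approaches $\rho$, each derivative of this function tends to zero pointwise, and hence uniformly, since its Lipschitz constant and support stay bounded. Next, cover $F_{n-1} = \supp \rho$ by finitely many open intervals of length $a_{n+1}$ and positive $\rho$-measure. When $\nu_{v_n}$ is close to $\rho$, each of them has positive $\nu_{v_n}$-measure and so meets $\Sigma_{v_n}$. This yields $F_{n-1} \subset F_n$.

Let $v = \lim v_n$, so that $\|v - v_0\|_\infty \le \varepsilon$. All the sets $F_n$ and $\supp f_n$ lie in $[-R,R]$, where $R = 2 + \|v_0\|_\infty + \varepsilon$.

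\medskip

(a) The first condition in \eqref{e.step} implies $\Sigma_{v_n} \subset F_{n-1}$. Thus $F_n$ is a union of intervals centered at points of its subset $F_{n-1}$, and each component of $F_n$ contains a component of $F_{n-1}$. The components of $F_0$ have length at least $\varepsilon$, so the same is true for every $F_n$ and for $F = \bigcup_n F_n$. Being bounded, $F$ has finitely many components. The sets $F_n$ increase and converge to $\Sigma_v$ in the Hausdorff metric, so $\Sigma_v = \overline{F}$.

\medskip

(b) By \eqref{e.step}, the $f_n$ converge uniformly, with all derivatives, to a smooth function $f$ supported in $[-R,R]$, and $\|f - f_0\|_\infty \le \kappa$. On the other hand, $\nu_{v_n} * s_{a_n} \to \nu_v$, because $\nu_{v_n} \to \nu_v$ and $a_n \to 0$. Hence $\nu_v$ has density $f$, and $N_v$ is smooth.

\medskip

(c) By \eqref{e.thouless}, $L_v = \ell * f$. This function is smooth, positive outside $J = [-R-1,R+1]$, and tends to infinity as $|E| \to \infty$. It remains to show that it is positive on $J$.

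The continuous function $\ell * f_0 = L_{v_0} * s_\varepsilon$ is positive everywhere: both factors on the right are non-negative, $s_\varepsilon$ is positive on some interval, and $L_{v_0}$ does not vanish almost everywhere on any interval. We may therefore fix $\kappa > 0$ at the outset so that
\begin{equation}\label{e.kappa}
\kappa \int_{-2R-1}^{2R+1} |\ell(x)| \, dx < \min_J \, (\ell * f_0).
\end{equation}
The left side bounds $|\ell * (f - f_0)|$ on $J$, and so $L_v > 0$ on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.walters}]
Take $v$ as in Theorem~\ref{t.main}, $E \in \Sigma_v$, and $A = A_E$. If $\frac1n \log \|A^n(\cdot)\|$ converged uniformly to a constant, that constant would be $L_v(E) > 0$. There would then be $c > 0$ with $\|A^n(\omega)\| \ge c e^{cn}$ for all $\omega \in \Omega$ and $n \ge 1$. By Johnson's theorem \cite{J86} (see \cite{DF22, Z20} for this formulation), such a bound implies that $E$ lies in the resolvent set of every $H_{v,\omega}$. This contradicts $E \in \Sigma_v$.
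\end{proof}

\begin{remark}
Lemma~\ref{l.positive} is weaker than the theorem of \cite{AD05}, since it allows $L_v$ to vanish on a Cantor set of positive measure. The difference is irrelevant for Theorem~\ref{t.main}, because the starting exponent $L_{v_0}$ enters the proof only through its local averages $L_{v_0} * s_\varepsilon$.
\end{remark}

\end{document}
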